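\documentclass[10pt]{amsart}
\usepackage{amssymb}

\def\sw#1{{\sb{(#1)}}}
\def\ot{\otimes}
\def\eps{\epsilon}
\def\cC{{\mathfrak C}}
\def\M{{\bf M}}
\def\con{{\bf Conn}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Comodules, flat connections and an inner differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Brzezi\'nski's isomorphism between the category
of comodules of a coring with a grouplike element and the category of flat
connections. Differential forms are embedded in the quotient of the tensor
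ring of the coring by the image of the coproduct. There the differential
is inner, and a curvature is the square of a linear map. Rojter's
differential graded ring and the criterion for the existence of
connections are obtained along the way.
\end{abstract}
\maketitle

\section{Introduction}
Corings go back to Sweedler \cite{Swe}. Rojter \cite{Roj} found that a
grouplike element $g$ of a coring $\cC$ makes the tensor ring of the
kernel of the counit into a differential graded ring. Brzezi\'nski
\cite[Theorems~4.3--4.5]{Brz:gro} then proved that the flat connections
with values in this ring are exactly the $\cC$-comodules, a coaction
$\rho$ corresponding to the connection $m\mapsto\rho(m)-m\ot g$. This
theorem is presented in \cite[\S 29]{BrzWis}, reviewed in \cite{Brz:fla},
and extended to curved differential graded algebras in
\cite[Section~3]{Brz:cur}. The proofs known to us all start from the
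Amitsur complex of $\cC$, whose differential is an alternating sum of
coproducts and insertions of $g$. One checks that this sum is a
derivation, checks that its square vanishes, restricts it to the kernel of
the counit, and finally expands the curvature and cancels terms.

The purpose of this note is to prove the theorem without the Amitsur
complex. We divide the tensor ring of $\cC$ by the image of the coproduct.
In the quotient $g^2=0$ and the differential is the graded commutator with
$g$, so its Leibniz rule and nilpotency are automatic. A connection takes
the form $\rho-\gamma$, where $\rho$ is linear and $\gamma$ is right
multiplication by $g$ up to sign, and the whole curvature calculation is
$$
(\rho-\gamma)^2=\rho^2.
$$
The equation $\rho^2=0$ is the coassociative law. One splitting lemma
shows that no information is lost in the quotient. Section~2 fixes the
definitions, Section~3 contains the lemma and the construction of Rojter's
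ring, and Section~4 contains the theorem. No outside result is used in the
proofs.

The theorem and the formula for the correspondence are Brzezi\'nski's, and
the tools also have precedents. Making a differential inner by adjoining
an odd element is a device of Connes \cite[III.3]{Con} and Positselski
\cite{Pos}. Our quotient is the ring denoted by $B[\delta]$ in \cite{Pos},
with $B$ equal to Rojter's ring, and rings of this kind are studied there
through quadratic duality under finite projectivity hypotheses.
Connections for an inner calculus are described by module maps in
\cite[Lemma~6.1]{DimMul}, and their curvature is computed in this way in
\cite[Theorem~2.1]{Maj}. For coalgebras, the lowest case of our lemma
appears, with the sides reversed, in \cite{Brz:fla}. What we have not
found in the literature is the use of the quotient ring, built directly
from an arbitrary coring, to obtain both Rojter's differential and the
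correspondence with comodules.

Rings are associative and have a unit, and no flatness or finiteness
hypotheses are imposed. We write $\ot$ for the tensor product over the
base ring $R$, and $T_R(V)$ for the tensor ring of a bimodule $V$. The
name of a module also stands for its identity map.

\section{Basic notions}
An {\em $R$-coring} is an $(R,R)$-bimodule $\cC$ with bimodule maps
$\Delta:\cC\to\cC\ot\cC$ and $\eps:\cC\to R$ such that
$(\Delta\ot\cC)\Delta=(\cC\ot\Delta)\Delta$ and
$(\eps\ot\cC)\Delta=\cC=(\cC\ot\eps)\Delta$. We write
$\Delta(c)=c\sw1\ot c\sw2$. A {\em coaction} on a right $R$-module $M$ is
a right $R$-linear section $\rho:M\to M\ot\cC$ of $M\ot\eps$ that
satisfies
$$
(\rho\ot\cC)\rho=(M\ot\Delta)\rho .
$$
Modules with a coaction, and the $R$-linear maps $f$ with
$\rho'f=(f\ot\cC)\rho$, form the category $\M^\cC_R$ of right
{\em comodules}.

Fix a {\em grouplike} element $g\in\cC$, so that $\Delta(g)=g\ot g$ and
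$\eps(g)=1$. Put $S=\{s\in R\mid sg=gs\}$ and $K=\ker\eps$. Then
$\cC=Rg\oplus K$ as left modules and $\cC=gR\oplus K$ as right modules.
Hence, for a right module $M$ and a left module $N$, we may identify
\begin{equation}\label{eq.ker}
M\ot K=\ker(M\ot\eps)\subseteq M\ot\cC,\qquad
K\ot N=\ker(\eps\ot N)\subseteq\cC\ot N .
\end{equation}

The ring of {\em $\cC$-valued differential forms} is
$\Omega=\Omega(\cC/S)=T_R(K)$, with the graded derivation $d$ determined
by
\begin{equation}\label{eq.d}
d(r)=gr-rg,\qquad d(c)=g\ot c-\Delta(c)+c\ot g\qquad(r\in R,\ c\in K).
\end{equation}
These are the values on generators of the differential used in
\cite{Brz:gro}. The existence of $d$ and the equality $d^2=0$ are proved
in Proposition~\ref{prop.forms}.

A {\em connection} in a right $R$-module $M$ is an additive degree-one
endomorphism $\nabla$ of $M\ot\Omega$ that obeys the Leibniz rule
\begin{equation}\label{eq.leib}
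\nabla(x\omega)=\nabla(x)\omega+(-1)^{|x|}x\,d(\omega)
\end{equation}
for homogeneous $x\in M\ot\Omega$ and $\omega\in\Omega$. By this rule
$\nabla$ is determined by its restriction to $M$, and it is right
$S$-linear because $d(S)=0$. It is {\em flat} if $\nabla^2$ vanishes on
$M$. Modules with a flat connection, and the $R$-linear maps $f:M\to M'$
such that $\nabla'f=(f\ot K)\nabla$ on $M$, form the category
$\con_0(R/S,\Omega)$.

\section{The quadratic ring of a coring}
Consider the graded ring
$$
\Lambda=T_R(\cC)/I,\qquad\mbox{where $I$ is the ideal generated by }
\Delta(\cC).
$$
Thus $\Lambda^0=R$, $\Lambda^1=\cC$ and $\Lambda^2=\coker\Delta$. Denoting
its product by juxtaposition, we have $c\sw1c\sw2=0$ for every $c\in\cC$.
In particular $g^2=0$, so the graded commutator
$$
d(\omega)=g\omega-(-1)^{|\omega|}\omega g
$$
is a graded derivation of $\Lambda$ with square zero.

\begin{lemma}\label{lem.split}
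For every $n\geq1$ the product $K\ot\Lambda^n\to\Lambda^{n+1}$ is an
isomorphism of $(R,R)$-bimodules.
\end{lemma}
\begin{proof}
For $n\geq 1$, the degree $n+1$ part of $I$ is the sum of
$\Delta(\cC)\cdot\cC^{\ot n-1}$ and of $\cC$ times the degree $n$ part of
$I$. Since $\ot$ is right exact, the product identifies $\Lambda^{n+1}$
with the cokernel of
$$
\kappa_n:\cC\ot\Lambda^{n-1}\to\cC\ot\Lambda^n,\qquad
c\ot\omega\mapsto c\sw1\ot c\sw2\omega .
$$
This also holds for $n=0$ if we put $\kappa_0=0$. By coassociativity,
$\kappa_n\kappa_{n-1}(c\ot\omega)=c\sw1\ot c\sw2c\sw3\omega=0$. So
$\kappa_n$ factors through $\coker\kappa_{n-1}=\Lambda^n$, as the map
$c\omega\mapsto c\sw1\ot c\sw2\omega$. This map is a section of
$\eps\ot\Lambda^n$, and \eqref{eq.ker} gives
$\cC\ot\Lambda^n=\im\kappa_n\oplus(K\ot\Lambda^n)$.
\end{proof}

\begin{proposition}\label{prop.forms}
The inclusion $K\subseteq\cC$ identifies $\Omega=T_R(K)$ with a
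differential graded subring of $\Lambda$, on which $d$ is given by
\eqref{eq.d}. Moreover $M\ot\Omega\to M\ot\Lambda$ is injective for every
right $R$-module $M$.
\end{proposition}
\begin{proof}
Iterating Lemma~\ref{lem.split} we obtain
$\Lambda^{n+1}\cong K^{\ot n}\ot\cC=(K^{\ot n}\ot Rg)\oplus K^{\ot n+1}$.
Hence $\Omega$ embeds in $\Lambda$ as a direct summand of left
$R$-modules, and the embedding stays injective after applying $M\ot-$.

For $r\in R$ we have $gr-rg\in K$. For $c\in K$, the tensor
$g\ot c-\Delta(c)+c\ot g$ is killed by both $\eps\ot\cC$ and
$\cC\ot\eps$, so it lies in $K\ot K$ by two applications of
\eqref{eq.ker}. Its class in $\Lambda^2$ is $gc+cg=d(c)$. Since $R$ and
$K$ generate $\Omega$, the derivation $d$ preserves $\Omega$.
\end{proof}

\section{Connections and coactions}
We can now prove Theorems~4.3, 4.4 and 4.5 of \cite{Brz:gro} together.

\begin{theorem}[Brzezi\'nski]\label{thm.main}
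Let $\cC$ be an $R$-coring with a grouplike element $g$. For every right
$R$-module $M$, the formula
$$
\nabla(m)=\rho(m)-m\ot g
$$
defines a bijection between the right $R$-linear sections $\rho$ of
$M\ot\eps$ and the $\Omega(\cC/S)$-valued connections $\nabla$ in $M$.
The connection $\nabla$ is flat if and only if $\rho$ is a coaction.
Together with the identity on morphisms, this bijection is an isomorphism
of categories
$$
\M^\cC_R\cong\con_0(R/S,\Omega(\cC/S)).
$$
\end{theorem}
\begin{proof}
We work in $M\ot\Lambda$, which contains $M\ot\Omega$. Put
$\gamma(x)=(-1)^{|x|}xg$. Since $d$ is the graded commutator with $g$, the
operator $-\gamma$ obeys the Leibniz rule \eqref{eq.leib}. Extend any
right $R$-linear map $\rho:M\to M\ot\cC$ to a right $\Lambda$-linear
endomorphism of $M\ot\Lambda$, by $\rho(m\ot\omega)=\rho(m)\omega$. Then
$\rho-\gamma$ obeys the Leibniz rule too. Being $\Lambda$-linear and of
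degree one, $\rho$ anticommutes with $\gamma$. Also $\gamma^2=0$, because
$g^2=0$. Therefore
\begin{equation}\label{eq.square}
(\rho-\gamma)^2=\rho^2 .
\end{equation}

If $\rho$ is a section of $M\ot\eps$, then $\rho-\gamma$ maps $M$ into
$M\ot K$ by \eqref{eq.ker}. By the Leibniz rule it preserves
$M\ot\Omega$, where it is a connection $\nabla$. Conversely, for any
connection $\nabla$, the map $\rho=\nabla+\gamma:M\to M\ot\cC$ is a
section of $M\ot\eps$. It is $R$-linear, because $\nabla$ and $-\gamma$
obey the same Leibniz rule. As a connection is determined on $M$, this is
the asserted bijection.

By \eqref{eq.square}, $\nabla^2(m)$ is the class of $(\rho\ot\cC)\rho(m)$
in $M\ot\Lambda^2=\coker(M\ot\Delta)$. It vanishes exactly when
$$
(\rho\ot\cC)\rho(m)=(M\ot\Delta)(y)\qquad\mbox{for some }y\in M\ot\cC .
$$
Applying $M\ot\eps\ot\cC$ shows that such a $y$ can only be $\rho(m)$.
Thus $\nabla$ is flat if and only if $\rho$ is a coaction.

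Finally, for any $R$-linear $f:M\to M'$, the map $f\ot\Lambda$ commutes
with $\gamma$. So it intertwines $\rho$ and $\rho'$ on $M$ if and only if
it intertwines $\nabla$ and $\nabla'$ on $M$.
\end{proof}

\begin{remark}
The comparison of flatness with coassociativity takes place in degrees at
most two. It needs only the case $n=1$ of Lemma~\ref{lem.split}, which
says no more than that $\Delta$ splits $\eps\ot\cC$. The higher cases
serve to construct $\Omega$, and they are the only place where the
coassociativity of $\Delta$ is used.
\end{remark}

\begin{remark}
The equality $\Delta(g)=g\ot g$ was used only through $g^2=0$. Suppose
merely that $\eps(g)=1$, and put $h=g^2$. This is the class of
$g\ot g-\Delta(g)\in K\ot K$, so $h\in\Omega^2$. Now
$d^2(\omega)=h\omega-\omega h$ and $\gamma^2(x)=-xh$, and
\eqref{eq.square} becomes $(\rho-\gamma)^2(x)=\rho^2(x)-xh$. The same
proof identifies coactions with the connections that satisfy
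$\nabla^2(m)=-m\ot h$. This is the correspondence of \cite{Brz:cur} for
modules concentrated in degree zero.
\end{remark}

\begin{example}
Let $R$ be an algebra over a field $k$, and take Sweedler's coring
$\cC=R\ot_kR$ with $g=1\ot_k1$. Then $\Lambda$ is the free product of $R$
and $k[g]/(g^2)$, and Proposition~\ref{prop.forms} is the familiar
realisation of universal differential forms as sums of products
$r_0[g,r_1]\cdots[g,r_n]$. The map $M\ot\eps$ is the action
$M\ot_kR\to M$, which has an $R$-linear section exactly when $M$ is
projective. The first assertion of Theorem~\ref{thm.main} therefore
contains the theorem of Cuntz and Quillen \cite[Corollary~8.2]{CunQui}
that a module has a universal connection if and only if it is projective.
\end{example}

\end{document}
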